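\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^{n+1}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bn}{\bar{\nabla}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[Isotropic $L_p$ dual Minkowski problem]
{A short proof of uniqueness for the isotropic $L_p$ dual Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu and Ivaki that
\[
h^{p-1}|Dh|^{n+1-q}\cK=1
\]
has no smooth, strictly convex solution other than the unit sphere when
$(p,q)$ or $(-q,-p)$ lies in $(-n-1,-1]\times[n,n+1]$. The proof uses no
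centro-affine geometry and never differentiates the equation.
\end{abstract}

\maketitle

\section{Introduction}

For which exponents must a closed convex hypersurface in $\Rn$ be round if
its support function $h$ and Gauss curvature $\cK$ satisfy
\begin{equation}\label{eq:main}
h^{p-1}|Dh|^{n+1-q}\cK=1\,?
\end{equation}
This equation is the isotropic case of the $L_p$ dual Minkowski problem of
Lutwak, Yang and Zhang \cite{LYZ18}. Their problem contains Lutwak's
$L_p$-Minkowski problem \cite{Lut93} as the case $q=n+1$, and the dual
Minkowski problem \cite{HLYZ16} as the case $p=0$.

Results on \eqref{eq:main} include the following:
\begin{itemize}
\item \cite{BCD17}, the solution is unique if $q=n+1$ and $-(n+1)<p<1$;
\item \cite{HZ18}, the solution is unique if $p>q$;
\item \cite{CL21}, the solution is unique if $1<p<q\leq n+1$ or if
$-(n+1)\leq p<q<-1$;
\item \cite{IM23}, solutions with centroid at the origin are spheres if
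$p\geq-(n+1)$, $q\leq n+1$ and $(p,q)\neq(-n-1,n+1)$;
\item \cite{LW24}, the solution is unique if $-(n+1)<p\leq-1$ and
\[
n+1\leq q\leq n+\frac12+\sqrt{\frac14-\frac{(1+p)(n+1+p)}{n(n+2)}}.
\]
\end{itemize}

Ivaki and Milman \cite{IM23} introduced the method of applying the local
Brunn-Minkowski inequality to the position vector $X=Dh$. For $q=n+1$ and
$-(n+1)<p\leq-1$, their argument needs no assumption on the centroid. By
testing the inequality with $|X|^{q-n-1}X$ instead, Hu and Ivaki
\cite{HI24} obtained the following theorem, which they stated for $n\geq2$.

\begin{thm}\label{thm:main}
Let $n\geq1$, and let $\cM^n$ be a smooth, strictly convex solution of
\eqref{eq:main} with $h>0$. If
\begin{enumerate}
\item $-(n+1)<p\leq-1$ and $n\leq q\leq n+1$, or
\item $-(n+1)\leq p\leq-n$ and $1\leq q<n+1$,
\end{enumerate}
then $\cM^n$ is the unit sphere.
\end{thm}

The proof in \cite{HI24} compares the Laplacians of the two conjugate
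centro-affine connections of $\cM^n$, in order to express the centro-affine
Laplacian of $X$ through the gradient of $\log(h^{n+2}/\cK)$. Two weighted
integral inequalities are derived from this formula. The differentiated
equation is then substituted, and the mean of the test function is handled
by a further computation.

We show that this machinery can be dispensed with. From \cite{IM23,HI24} we
take the use of the local Brunn-Minkowski inequality, the test function,
and the reduction of (2) to (1) by polarity. The new observation is that
the energy density of the test function is bounded \emph{pointwise} by a
multiple of its ordinary divergence on the round sphere
(Lemma~\ref{lem:pointwise}). The theorem then follows by applying the
divergence theorem once and completing a square. For $q=n+1$ the pointwise
bound is an equality, and the argument reduces to a rearrangement of the
one in \cite[Section~4]{IM23}.

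\section{Background}

\subsection{Convex geometry}
Our reference for convex bodies is \cite{Sch14}, especially Section~2.5.
By a smooth, strictly convex hypersurface $\cM^n$ we mean the smooth
boundary of a convex body $K\subset\Rn$, with $\cK>0$. The assumption $h>0$
says that the origin is an interior point of $K$. We write $\bn$ and $\mu$
for the gradient and the measure of the round sphere $\Sn$. All integrals
are taken over $\Sn$.

The point of $\cM^n$ with outer unit normal $x\in\Sn$ is
\[
X=Dh=hx+\bn h.
\]
We put
\[
r=|X|,\qquad u=\frac Xr,\qquad dV=\frac h{\cK}\,d\mu .
\]
At each $x$ we choose an orthonormal basis $v_1,\dots,v_n$ of $T_x\Sn$
consisting of principal directions, and let $\partial_i$ be the derivative
along $v_i$. If $\lambda_i>0$ are the principal radii of curvature, then
\begin{equation}\label{eq:radii}
\partial_iX=\lambda_iv_i,\qquad \lambda_1\cdots\lambda_n=\frac1{\cK}.
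\end{equation}
In particular, the map $u:\Sn\to\Sn$ has Jacobian
\begin{equation}\label{eq:jac}
\Jac u=\frac{|\det(X,\partial_1X,\dots,\partial_nX)|}{r^{n+1}}
=\frac{h}{r^{n+1}\cK}.
\end{equation}

The polar body
$K^\ast=\{z:\langle z,y\rangle\leq1\text{ for all }y\in K\}$ again has a
smooth, strictly convex boundary enclosing the origin. We mark its
quantities with an asterisk. The point $x/h(x)$ belongs to $K^\ast$ and
maximizes $\langle\,\cdot\,,X(x)\rangle$ there, so $X^\ast(u(x))=x/h(x)$.
Hence
\begin{equation}\label{eq:polar}
u^\ast=u^{-1},\qquad h^\ast\circ u=\frac1r,\qquad r^\ast\circ u=\frac1h.
\end{equation}

For a smooth map $\Phi:\Sn\to\Rn$, let
$\dv\Phi=\sum_i\langle\partial_i\Phi,v_i\rangle$. This equals the
Riemannian divergence of the tangential part of $\Phi$, plus
$n\langle\Phi,x\rangle$. The divergence theorem therefore reads
\begin{equation}\label{eq:div}
\int\dv\Phi\,d\mu=n\int\langle\Phi,x\rangle\,d\mu .
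\end{equation}

\subsection{The local Brunn-Minkowski inequality}
For every body $K$ as above and every smooth function $f$ on $\Sn$ with
$\int f\,dV=0$,
\begin{equation}\label{eq:BM}
n\int|f|^2\,dV\leq\int h\sum_i\frac{|\partial_if|^2}{\lambda_i}\,dV .
\end{equation}
This classical inequality goes back to Hilbert; see
\cite[Proposition~18.35]{ACGL20}, or \cite[Lemma~3.1]{IM23} with $k=n$. It
is the Brunn-Minkowski inequality for the bodies with support functions
$(1+tf)h$, to second order at $t=0$. Summing over coordinates, we see that
it also holds for $\Rn$-valued $f$. We shall not need its equality case.

\section{Uniqueness}

We begin with the pointwise bound, which does not involve the equation.

\begin{lemma}\label{lem:pointwise}
If $-1\leq\alpha\leq0$, then $F=r^\alpha X$ satisfies
\[
\sum_i\frac{|\partial_iF|^2}{\lambda_i}\leq r^\alpha\dv F .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:radii}, we have
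$\partial_iF=r^\alpha\lambda_i\left(v_i+\alpha\langle u,v_i\rangle u\right)$.
Since $\alpha^2+\alpha\leq0$,
\begin{align*}
\frac{|\partial_iF|^2}{\lambda_i}
&=r^{2\alpha}\lambda_i\left(1+(2\alpha+\alpha^2)\langle u,v_i\rangle^2\right)\\
&\leq r^{2\alpha}\lambda_i\left(1+\alpha\langle u,v_i\rangle^2\right)
=r^\alpha\langle\partial_iF,v_i\rangle .
\end{align*}
Now sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). Then $\alpha:=q-n-1$ lies in $[-1,0]$ and $\theta:=-(p+1)/n$
lies in $[0,1)$. Consider the two maps
\[
F=r^\alpha(hx+\bn h),\qquad G=r^\alpha(hx+\theta\,\bn h).
\]
Equation \eqref{eq:main} says that $h^p\,d\mu=r^\alpha\,dV$. Thus
\eqref{eq:div}, applied to $h^{p+1}\Phi$, becomes
\begin{equation}\label{eq:parts}
\int hr^\alpha\dv\Phi\,dV=n\int\langle\Phi,G\rangle\,dV
\end{equation}
for every smooth $\Phi:\Sn\to\Rn$. Taking $\Phi$ constant gives
$\int G\,dV=0$.

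Choose $w\in\Rn$ so that $F_0=F-w$ satisfies $\int F_0\,dV=0$. Using
\eqref{eq:BM} and Lemma~\ref{lem:pointwise}, and then \eqref{eq:parts}, we
get
\[
\int|F_0|^2\,dV\leq\frac1n\int hr^\alpha\dv F_0\,dV
=\int\langle F_0,G\rangle\,dV .
\]
Together with $\int G\,dV=0$, this gives
\begin{align*}
\int|F_0-G|^2\,dV
&\leq\int\langle G-F_0,G\rangle\,dV=\int\langle G-F,G\rangle\,dV\\
&=\int\theta(\theta-1)\,r^{2\alpha}|\bn h|^2\,dV\leq0 .
\end{align*}
Hence $F_0=G$, that is, $(1-\theta)r^\alpha\bn h\equiv w$. Evaluating at a
maximum point of $h$ shows that $w=0$. As $\theta<1$, the function $h$ is
constant. Now \eqref{eq:main} reads $h^{p-q}=1$ with $p\neq q$, so
$h\equiv1$.

Assume (2). By \eqref{eq:jac}, equation \eqref{eq:main} is equivalent to
$\Jac u=h^pr^{-q}$. By \eqref{eq:polar}, it follows that
$\Jac u^\ast=(h^\ast)^{-q}(r^\ast)^{p}$. Thus $K^\ast$ solves
\eqref{eq:main} with the exponents $(-q,-p)$, and these satisfy (1).
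Therefore $K^\ast$ is the unit ball, and so is $K$.
\end{proof}

\begin{rem}
The argument for (1) does not depend on homogeneity. Suppose that
$\varphi(h)\,d\mu=\psi(r)\,dV$ for smooth positive functions $\varphi$ and
$\psi$, and that at every point of $\Sn$
\[
p:=\frac{h\varphi'(h)}{\varphi(h)}\in(-n-1,-1],\qquad
\alpha:=\frac{r\psi'(r)}{\psi(r)}\in[-1,0].
\]
Replace $h^p$ by $\varphi(h)$ and $r^\alpha$ by $\psi(r)$. The proof of the
lemma and the displayed formulas in the proof of (1) remain valid, with
$\alpha$ and $\theta$ now functions. Hence $\cM^n$ is an origin-centred
sphere. For example, the Gaussian weight $\psi(r)=e^{-r^2/2}$ is admissible
when $K$ lies in the unit ball; compare \cite{Hu25}.
\end{rem}

\end{document}
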